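# A short proof of a factor-4 bound for plane bichromatic bottleneck spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu-Affash, Bhore, Carmi and Mitchell proved that if a set of red and blue points has a bichromatic spanning tree with edges of length at most $\lambda$, then a non-crossing one with edges of length at most $8\sqrt2\,\lambda$ can be found in polynomial time. We give a self-contained one-page proof that also improves $8\sqrt2\approx 11.3$ to $4$. The algorithm is a variant of Prim's algorithm, and its analysis uses only the triangle inequality.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane, each colored red or blue, with both colors present. As usual for this problem, we assume that no three points are collinear. Without some such assumption a non-crossing tree need not exist (see Section 3.2).

A straight-line spanning tree of $P$ is *bichromatic* if every edge joins a red point to a blue point. It is *plane* if its edges meet only at common endpoints. Its *bottleneck* is the length of its longest edge. Let $\lambda$ be the minimum bottleneck of a bichromatic spanning tree of $P$, with crossings allowed.

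**Previous results.** Abu-Affash, Bhore, Carmi and Mitchell [1] showed that finding a plane bichromatic spanning tree of minimum bottleneck is NP-hard. Their main theorem is that a plane bichromatic spanning tree of bottleneck at most $8\sqrt2\,\lambda$ can be computed in polynomial time.

Their proof lays a grid over the points, then splits and merges cells in several rounds until all nonempty cells are convex and contain both colors. It builds a tree in each cell and joins neighboring trees by a case analysis of visibility.

The factor $8\sqrt2$ is the one quoted by Akitaya et al. [2], who give an $O(\log n)$-approximation for the related problem of minimizing total length. I know of no later improvement of the factor and no other proof of the theorem.

**What is new.** We prove the following stronger theorem by a different and much shorter argument.

> **Theorem.** The set $P$ has a plane bichromatic spanning tree of bottleneck at most $4\lambda$. Such a tree can be computed in $O(n^2)$ time on a real RAM with square roots, and in polynomial time on a Turing machine if the coordinates are rational.

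Every plane bichromatic spanning tree has bottleneck at least $\lambda$, so this is a 4-approximation algorithm.

The proof needs no subdivision of the plane and no visibility argument. We give each point a weight, possibly negative, so that the weights of any red–blue pair sum to at most their distance, with equality on tree edges. This condition alone rules out crossings. Inserting the points in a greedy order keeps the weights small, and hence keeps the edges short.

**Credit for ideas.** Such weights are the classical dual variables of the transportation problem, used for geometric matching by Vaidya [5], among others. Inequality (2) below is the uncrossing inequality that goes back to Monge. The tree is grown as in Prim's algorithm [4]. The argument that the weights stay bounded is similar in spirit to the greedy ruler folding of Hopcroft, Joseph and Whitesides [3]. No result from these works is needed.

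## 2. The proof

For $p\in P$, let $\nu(p)$ be the distance from $p$ to a nearest point of the opposite color. The existence of a bichromatic spanning tree of bottleneck $\lambda$ gives two facts.

* **(F1)** $\nu(p)\le\lambda$ for every $p\in P$.
* **(F2)** If $\emptyset\ne S\subsetneq P$, then there are points $p\in S$ and $q\in P\setminus S$ of opposite colors with $|pq|\le\lambda$.

### The algorithm

We grow a tree $T$ with vertex set $S$. Each point $p$ receives a weight $w(p)$ when it enters $S$, and this weight never changes.

1. Start with a single edge $p_0p_1$, where $p_0$ is arbitrary and $p_1$ is a nearest point of the opposite color. Set $w(p_0)=\nu(p_0)$ and $w(p_1)=0$.

2. While $S\neq P$, define the *key* of each $q\in P\setminus S$ by
$$k(q)=\min\{\,|qs|-w(s)\;:\;s\in S\text{ has the color opposite to that of }q\,\}.$$
Choose $q\in P\setminus S$ minimizing $k(q)-\nu(q)$. Add $q$ to $T$, join it to a point $s$ attaining the minimum in $k(q)$, and set $w(q)=k(q)$.

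The result is a bichromatic spanning tree. By the definition of the keys, at all times

$$w(r)+w(b)\le |rb|\quad\text{for all red } r\in S\text{ and blue } b\in S,\quad\text{with equality if } rb\in T. \tag{1}$$

**Lemma 1.** *The tree $T$ is plane.*

*Proof.* Since no three points are collinear, two edges with a common endpoint meet nowhere else. Suppose that edges $rb$ and $r'b'$, with $r,r'$ red, have four distinct endpoints and meet at a point $x$. By general position, $x$ is interior to both edges and is not on the line $rb'$. The triangle inequality therefore gives

$$|rb'|+|r'b|<\bigl(|rx|+|xb'|\bigr)+\bigl(|r'x|+|xb|\bigr)=|rb|+|r'b'|. \tag{2}$$

But (1) gives
$$|rb|+|r'b'|=w(r)+w(b)+w(r')+w(b')\le |rb'|+|r'b|,$$
a contradiction. $\square$

**Lemma 2.** *Every $v\in P$ satisfies $w(v)\le\lambda+\nu(v)$.*

*Proof.* The bound holds for $p_0$ and $p_1$. Assume that it holds on the current set $S\ne P$. The algorithm chooses a point minimizing $k-\nu$, so it suffices to find one point $v\in P\setminus S$ with $k(v)\le\lambda+\nu(v)$.

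Take $p\in S$ and $q\notin S$ as in (F2). Let $q'$ be a point of the color of $p$ nearest to $q$, so that $|qq'|=\nu(q)$.

*Case 1: $q'\in S$.* Let $s$ be a neighbor of $q'$ in $T$. By (1) and the induction hypothesis,
$$w(q')=|q's|-w(s)\ge \nu(s)-w(s)\ge-\lambda .$$
Hence $k(q)\le |qq'|-w(q')\le\nu(q)+\lambda$, and we take $v=q$.

*Case 2: $q'\notin S$.* Let $s$ be a neighbor of $p$ in $T$. Then $s$ and $q'$ have opposite colors, and $|ps|-w(s)=w(p)$ by (1). Hence
$$
\begin{aligned}
k(q)&\le |qp|-w(p)\le\lambda-w(p),\\
k(q')&\le |q's|-w(s)\le |q'q|+|qp|+|ps|-w(s)\le \nu(q)+\lambda+w(p).
\end{aligned}
$$
Adding these gives $k(q)+k(q')\le 2\lambda+\nu(q)$. So $k(q)\le\lambda+\nu(q)$ or $k(q')\le\lambda$, and we take $v=q$ or $v=q'$ accordingly. $\square$

**Proof of the theorem.** The tree $T$ is plane by Lemma 1. By (1), Lemma 2 and (F1), each of its edges $rb$ satisfies
$$|rb|=w(r)+w(b)\le 2\lambda+\nu(r)+\nu(b)\le4\lambda .$$

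Computing all the values $\nu(p)$ takes $O(n^2)$ time. After each insertion, updating the keys and selecting the next point takes $O(n)$ time. The total is $O(n^2)$ on a real RAM. The routine rounding needed on a Turing machine is given in Section 3.1. $\blacksquare$

## 3. Complements

### 3.1. Finite precision

The keys are signed sums of square roots. We show that they need not be compared exactly.

Scale the rational input so that all coordinates are integers, and let $D$ be the diameter of $P$ rounded up to an integer. Put
$$\varepsilon=\frac1{64D^7},\qquad d(p,q)=\varepsilon\left\lceil \frac{|pq|}{\varepsilon}\right\rceil .$$
Run the algorithm with $d$ in place of the Euclidean distance, also in the definition of $\nu$. Each value $d(p,q)$ is obtained from an integer square root. All weights and keys are integer multiples of $\varepsilon$ of absolute value at most $nD$. The running time is therefore polynomial in the input length.

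*Edge lengths.* Since the ceiling function is monotone and subadditive, $d$ is a metric. The proof of Lemma 2 applies to any metric, and the minimum bottleneck with respect to $d$ is less than $\lambda+\varepsilon$. So every output edge satisfies $|rb|\le d(r,b)<4(\lambda+\varepsilon)$. As $\lambda\le D$,
$$|rb|^2<16\lambda^2+32D\varepsilon+16\varepsilon^2<16\lambda^2+1.$$
Both $|rb|^2$ and $\lambda^2$ are integers, so $|rb|\le4\lambda$.

*Planarity.* It suffices to check that the strict inequality (2) survives the rounding. Write the crossing point as $x=r+t(b-r)$. By Cramer's rule, $t$ is a positive rational with denominator at most $D^2$, so $t\ge D^{-2}$. The triangle $rbb'$ has area at least $1/2$, so $b$ is at distance at least $1/D$ from the line $rb'$. Thus $x$ is at distance $h\ge D^{-3}$ from that line.

Reflecting $b'$ in the line through $x$ parallel to $rb'$ shows that $(|rx|+|xb'|)^2\ge|rb'|^2+4h^2$. Therefore
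$$|rx|+|xb'|-|rb'|\ \ge\ \frac{4h^2}{3D}\ >\ 2\varepsilon .$$
So (2) holds with slack greater than $2\varepsilon$, and
$$d(r,b')+d(r',b)<|rb'|+|r'b|+2\varepsilon<|rb|+|r'b'|\le d(r,b)+d(r',b').$$
The proof of Lemma 1 now applies to $d$.

### 3.2. Collinear points

Four points on a line, colored red, red, blue, blue in this order, have no plane bichromatic spanning tree. So neither our theorem nor that of [1] can hold without a non-degeneracy assumption, unless collinear edges are allowed to overlap.

If such overlaps are allowed, our proof covers all inputs. Lemma 2 does not use general position. In Lemma 1, inequality (2) can fail to be strict only if $x$ lies on all four segments $rb$, $br'$, $r'b'$ and $b'r$, which forces the four points to be collinear. Hence two edges of $T$ that do not lie on a common line can meet only at a common endpoint.

### 3.3. The factor cannot be less than 2

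For small $\delta>0$, take red points $(-\delta,0)$ and $(-1,\delta)$, and blue points $(\delta,0)$ and $(1,\delta)$. Three of the four red–blue segments have length at most $1+2\delta$. They form a spanning tree, so $\lambda\le1+2\delta$. Two of these three segments cross, so every plane bichromatic spanning tree uses the fourth segment, which has length $2$. The best possible factor relative to $\lambda$ therefore lies between $2$ and $4$.
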